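# Subgroup classification for automorphisms of free products by folding and ping-pong

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Guirardel–Horbez classification of subgroups of $\mathrm{Out}(G,\mathcal F)$. Fully irreducible elements are produced by ping-pong on the volumes of free factors. The proof uses Stallings folds and the basic properties of very small trees. It needs no hyperbolic complex and no theory of dual laminations.

## 1. Introduction

Let $G=G_1*\dots*G_k*F_N$, with the $G_i$ nontrivial and countable. Let $\mathcal F=\{[G_1],\dots,[G_k]\}$, and let $\mathrm{Out}(G,\mathcal F)$ be the group of outer automorphisms preserving each $[G_i]$. We assume $(G,\mathcal F)$ is *nonsporadic*: $k+N\ge3$ or $(k,N)=(0,2)$.

An element or subgroup is *peripheral* if it is trivial or conjugate into some $G_i$. A *free splitting* is a nontrivial minimal simplicial $G$-tree with trivial edge stabilizers in which each $G_i$ fixes a point. A *free factor* is $G$ or a point stabilizer of a free splitting. It is *proper* if it is nonperipheral and different from $G$.

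Call $H\le\mathrm{Out}(G,\mathcal F)$ *irreducible* if it does not virtually preserve the conjugacy class of a proper free factor. An element $\Phi$ is *fully irreducible* if $\langle\Phi\rangle$ is irreducible.

**Theorem A** ([GH22, Theorem 1]). *Let $H\le\mathrm{Out}(G,\mathcal F)$ be irreducible. Assume that $H$ is finitely generated or that $G$ is toral relatively hyperbolic. Then $H$ contains a fully irreducible element, and one of the following holds.*

*(a) $H$ contains a nonabelian free group whose nontrivial elements are all fully irreducible.*

*(b) $H$ has a finite-index subgroup $H^1\rtimes\langle\Phi\rangle$, where $\Phi$ is fully irreducible and $H^1$ contains no fully irreducible element.*

**Previous proofs.** The model is Ivanov's theorem for mapping class groups [Iv]. Handel and Mosher [HM] found fully irreducible elements when $G$ is free and $H$ is finitely generated, using relative train tracks. Horbez [Ho16a] treated all subgroups of $\mathrm{Out}(F_N)$ for $\mathcal F=\emptyset$, using the hyperbolicity of the free factor graph [BF] and the description of its boundary [BR, Ha].

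The only proof of the general statement known to us is that of Guirardel and Horbez. It relies on:

- the hyperbolicity of the relative cyclic splitting and free factor graphs, and descriptions of both boundaries [Ho16b, GH22];
- the unique duality theorem of [GH19], proved by Rips and Rauzy–Veech inductions on band complexes;
- the structure theory of arational trees [Re, Ho14];
- results of Guirardel and Levitt on stabilizers of $\mathbb R$-trees, quoted in [GH22, §6].

**What is new.** We prove Theorem A without quoting any of these. There are two main new steps.

1. The duality statement we need follows directly from a Whitehead-type unfolding of one ray (§5).
2. It implies an inequality for volumes of free factors, which replaces the hyperbolic graphs (§6).

We prove the required facts about arational trees and their stabilizers in §§3, 4 and 7. Section 9 recovers the "finite fix type" and atoroidal versions of the theorem. We do not reprove the boundary descriptions of [GH22].

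**Borrowed ideas.** Section 3 adapts Bestvina and Handel's treatment of indivisible Nielsen paths [BH]. Section 4 follows Reynolds's idea of canonical reducing factors [Re] and the stationary measure argument of [KM, Ho16a]. Unfolding sequences appear in [CHR], and the "last fold" proof of Whitehead's lemma in [HW]. Clay and Pettet [CP] played ping-pong with volumes of free factors for Dehn twists. Section 7 uses ideas of Guirardel [Gu], Kapovich–Lustig [KL] and Guirardel–Levitt.

## 2. Preliminaries

Free factors are countable in number and closed under intersection, and chains of them have bounded length. Each is itself a free product as above. A *simple* element is a nonperipheral element of a proper free factor.

A *Grushko tree* is a metric free splitting with peripheral vertex groups. Fix one, $R$, with edges of length 1. We write $\ell_T$ for translation length in $T$, and $T_A$ for the minimal subtree of a subgroup $A$. Outer automorphisms act on the right, by $\ell_{Th}=\ell_T\circ h$. For a Grushko tree $S$, let $\mathrm{vol}_S(A)$ be the total length of $S_A/A$. Put $|A|=\mathrm{vol}_R(A)$.

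Maps between trees are equivariant and linear on edges. For a map $f$ from a Grushko tree, $\mathrm{vol}(f)$ is the sum, over orbits of edges, of the lengths of their images.

*Natural vertices* are those with valence at least 3 or nontrivial stabilizer; for a cyclic group, choose one orbit of vertices. They cut a tree into *natural edges*. Let $\kappa$ bound the number of orbits of natural edges in Grushko trees of $G$ and of its free factors. Each natural edge lies on an axis that crosses every orbit of natural edges at most twice per period.

### Quoted results

Facts (F1)–(F5) are standard, hold for sporadic free products too, and also underlie the earlier proof.

**(F1) Compactness** [Ho17, Theorem 1 and §1]. The closure $\overline{\mathcal O}$ of the Grushko trees among nonzero length functions consists of the minimal *very small* trees. These are the trees in which the $G_i$ fix points, tripod stabilizers are trivial, and nontrivial arc stabilizers are nonperipheral maximal cyclic subgroups. The space $\mathbb P\overline{\mathcal O}$ is compact and metrizable. If $S_n\to T$, any map from a Grushko tree $\Gamma$ to $T$ is approximated by maps $\Gamma\to S_n$, in the sense that distances between images of vertices converge.

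**(F2) Finiteness** [GaL; Ho17, §4]. A tree in $\overline{\mathcal O}$ has finitely many orbits of directions at branch points. The $\mathbb Q$-span of its translation lengths has dimension bounded in terms of $k$ and $N$.

**(F3) Levitt decomposition** [Le; Ho17, §4 and Lemma 6.11]. A tree $T\in\overline{\mathcal O}$ has dense orbits if and only if branch points are dense in every arc. We then call $T$ *dense*; its arc stabilizers are trivial. Any other $T$ is obtained from a nontrivial simplicial tree by replacing some vertices, possibly none, with dense trees for their stabilizers. Its nontrivial arc stabilizers form finitely many conjugacy classes, and each lies in a proper free factor.

**(F4) Bounded cancellation** [BFH; Ho16b, §3]. Let $f$ map a Grushko tree to a tree in $\overline{\mathcal O}$ with trivial arc stabilizers. If $y\in[x,z]$, then $fy$ is within $\mathrm{vol}(f)$ of $[fx,fz]$. Equivalently,
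$$d(fx,fz)\ge d(fx,fy)+d(fy,fz)-2\,\mathrm{vol}(f).$$
For a Grushko target this holds because a Stallings fold of length $t$ lowers the volume by $t$ and creates backtracking at most $t$. The general case follows from (F1).

**(F5) Small maps** [LL; Ho17, §5; Ho16b, §3]. A dense tree receives maps of arbitrarily small volume from Grushko trees.

**(F6) Fixed subgroups** [GuL, Theorem 1.8]. In a toral relatively hyperbolic group, chains of fixed subgroups of sets of automorphisms have bounded length.

### Arational trees

When arc stabilizers are trivial, so are stabilizers of directions. In that case a nontrivial elliptic element fixes a unique point, and a subgroup consisting of elliptic elements fixes a point.

**Lemma 2.1.** *If branch points are dense in an arc $I$ of $T\in\overline{\mathcal O}$, there are elements $g$ with $gI\cap I$ nondegenerate and $\ell_T(g)$ positive and arbitrarily small.*

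*Proof.* Orient $I$. By (F2), any subarc contains two branch points whose forward directions are related by some $g$. This $g$ translates by the distance between them. ∎

A subgroup is *discrete* in $T$ if its positive translation lengths are bounded away from 0. By (F3) and Lemma 2.1, a free factor $B$ is discrete exactly when it is elliptic or $T_B$ is simplicial.

A dense tree $T$ is *arational* if $T_B$ is a Grushko tree of $B$ for every proper free factor $B$. Equivalently, the nonperipheral elements of each such $B$ have lengths bounded away from 0.

### Whitehead graphs

Let $\rho$ be a segment or ray in a free splitting, and let $y$ be a vertex. The vertices of the *Whitehead graph* $W_y(\rho)$ are the edges at $y$. For each $g\in G$ with $y$ interior to $g\rho$, we join the two edges of $g\rho$ at $y$. The group $G_y$ acts freely on the vertices and edges of $W_y(\rho)$.

A component $K\ne W_y(\rho)$ with trivial stabilizer can be *pulled off*: equivariantly attach its members to a new vertex, joined to $y$ by a new edge. In the resulting free splitting, the edges of $\rho$ still form a path, which avoids the new edges.

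## 3. Point stabilizers

**Proposition 3.1.** *Every point stabilizer of an arational tree $T$ is peripheral or infinite cyclic.*

The proof does not use nonsporadicity.

*Proof.* Let $f:\Gamma\to T$ be a map from a Grushko tree that is isometric on edges. A *turn* is a pair of distinct directions at a point. It is *illegal* if $f$ identifies them. Call $f$ a *model* if there is a legal turn at every point, and write $\mathrm{vol}\,\Gamma=\mathrm{vol}(f)$.

Models exist. If $k\ge1$, take $\Gamma$ with all vertex groups nontrivial. If $k=0$, take a rose and send the base vertex to the axis of a basis element. No edge collapses, because no nonperipheral free factor is elliptic.

A *fold* equivariantly identifies, after subdivision, two edges with the same origin and the same image. These edges lie in different orbits: an element relating them would either fix an arc of $T$, or flip one while being hyperbolic in $\Gamma$. So the volume drops by the length of the edge. The result is again a model, since legal turns survive and its vertex groups are elliptic free factors. A *descendant* is the result of finitely many folds.

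A *cusp* is a segment with exactly one illegal turn, its *tip*, whose ends have the same image. Its *height* is half its length, and is at most $\mathrm{vol}\,\Gamma$ by (F4). We subdivide so that its ends are vertices. In a descendant, the ends either coincide, and the cusp is *closed*, or they span a cusp, which we give the same name. A cusp is *persistent* if it is closed in no descendant.

**Step 1. A persistent cusp crosses every orbit of edges and has height exactly $\mathrm{vol}\,\Gamma$.**

Suppose a cusp misses an orbit of edges. Let $Y$ be the complementary component containing it. The stabilizer of $Y$ is a free factor $B\neq G$. The image $f(Y)$ consists of $T_B$, or a point, with finitely many orbits of finite trees attached. By arationality it is simplicial, so after subdivision $f|_Y$ maps edges to edges. Successive folds at the tip now close the cusp, and lower the volume by at most its height.

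Next let a cusp have height $h<\mathrm{vol}\,\Gamma$. Its subcusp of height $\min(h,\frac13\mathrm{vol}\,\Gamma)$ is too short to cross every orbit of edges, so we can close it. This does not decrease $\mathrm{vol}\,\Gamma-h$. Finitely many repetitions therefore close the whole cusp.

Applied to a persistent cusp, the same procedure gives descendants of arbitrarily small volume.

**Step 2. If $fp=fq$, then in some descendant $p$ and $q$ are joined by a chain of persistent cusps placed end to end.**

Induct on the number of illegal turns in $[p,q]$. Let $\sigma\subset[p,q]$ be the largest cusp at the first one. If $\sigma$ can be closed, doing so lowers that number. Otherwise $\sigma$ has height $\mathrm{vol}\,\Gamma$. By (F4), the segment from $p$ to the tip has length at most $\mathrm{vol}\,\Gamma$. So $\sigma$ begins at $p$, and we apply induction to the rest of $[p,q]$.

**Step 3. Any two persistent cusps $\sigma,\tau$ are translates of each other in some descendant.**

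Every fold lowers the volume, and hence both heights. So every fold occurs at a translate of each tip. In particular, the two tips lie in one orbit in every descendant. Translate $\tau$ so that the tips coincide. We claim that they still coincide after any fold.

The fold identifies the edges $e_1=[m,z_1]$ and $e_2=[m,z_2]$ of the common tip. Let $z$ be the image of $z_1$ and $z_2$. Let $\sigma$ continue from $z_i$ along $a_i$, and $\tau$ along $b_i$. The heights drop by exactly the length of $e_1$, so the new tips are $\{a_1,a_2\}$ and $\{b_1,b_2\}$. Some $g\in G_z$ takes the first to the second.

Suppose $g\ne1$. The peripheral group $G_z$ fixes a unique vertex of $\Gamma$, which lies over $z$. We may assume that this vertex is $z_1$, and then $z_2$ has trivial stabilizer. The edge $b_2$ starts at $z_2$ and is identified with $ga_1$ or $ga_2$, which start at $z_1$ and at $gz_2\ne z_2$. The only oriented edge starting at $z_2$ that is identified with an edge of different origin is $\bar e_2$. Since $b_2\neq\bar e_2$, the claim follows.

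The volume can be made arbitrarily small, so the ends of $\sigma$ and $\tau$ have the same image in $T$. Corresponding halves of $\sigma$ and $\tau$ start with the same edge. Their ends therefore coincide or span a cusp of height less than the volume, which can be closed. Do this for one pair of halves and then for the other.

**Step 4. Let $\sigma=[u,v]$ be persistent. If $u,v$ lie in one orbit, $\sigma$ crosses every orbit of edges exactly twice. Moreover, $G_u$ and $G_v$ are not both nontrivial.**

Any $g$ taking one end to the other is nonperipheral. Otherwise it would fix the midpoint of $\sigma$, and hence the arc $f(\sigma)$.

Suppose such a $g$ exists, or both stabilizers are nontrivial. If $\sigma$ crossed some orbit exactly once, sliding that edge along $\sigma$ would give a free splitting with an edge from $u$ to $v$. Then $\langle g\rangle$ or $G_u*G_v$ would be a nonperipheral free factor fixing $fu$, which is impossible. So $\sigma$ crosses each orbit at least twice. Its length is $2\,\mathrm{vol}\,\Gamma$, so it crosses each exactly twice.

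Now suppose both stabilizers are nontrivial. Every edge lies on exactly two translates of $\sigma$. Hence the component $K$ of $W_u(\sigma)$ containing the first edge of $\sigma$ is a path with an endpoint. Its stabilizer is therefore trivial, and $K$ is finite.

Thus exactly two translates, $\sigma$ and $g\sigma$ with $g\ne1$, end at $u$ through a member of $K$. If $gu=u$, then $g$ would stabilize $K$. So $gv=u$. Pull off $K$ to a new vertex $u'$. The edges of $\sigma$ join $u'$ to $g^{-1}u'$ and avoid the new edges, so $g$ is simple. But $g$ fixes $fu$, a contradiction.

**Step 5. Conclusion.** Let $V$ be the stabilizer of $x\in T$.

Suppose $V$ contains a nontrivial vertex group $G_u$ and an element $g\notin G_u$. By Steps 2 and 3, in some descendant $u$ is joined to $gu$ by a chain of translates of one persistent cusp. By Step 4, the other end of a translate ending at $u$ has trivial stabilizer. It is then not in the orbit of $u$, so it is an end of no other translate. The chain cannot reach $gu$. Hence $V$ is peripheral if it contains a nontrivial peripheral element.

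Otherwise $V$ acts freely on $\Gamma$, so it is free. Take $g,g'\in V$ and $p\in f^{-1}(x)$. In some descendant, $p$ is joined to $gp$ and $g'p$ by chains of translates of one cusp. Each point of $f^{-1}(x)$ is an end of at most two translates. So $\langle g,g'\rangle$ acts freely on a connected graph of valence at most 2, and is cyclic. Therefore $V$ is cyclic. ∎

**Corollary 3.2.** *Let $T$ be dense, with every proper free factor discrete. Then each point stabilizer is cyclic or a free factor. If $T$ is not arational, some point stabilizer is a proper free factor.*

*Proof.* Among free splittings whose vertex groups are elliptic in $T$, choose one whose system $\mathcal B$ of nontrivial vertex groups is maximal. Let $B$ be a proper free factor relative to $\mathcal B$. Then $T_B$ is a point or a free splitting of $B$, and by maximality its nontrivial vertex groups belong to $\mathcal B$. So $T$ is arational relative to $\mathcal B$, and Proposition 3.1 applies. If $T$ is not arational relative to $\mathcal F$, then $\mathcal B\ne\mathcal F$. ∎

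## 4. Arational limits

**Proposition 4.1.** *If $H$ is irreducible, there are $h_n\in H$ and $r_n,r_n^*\to\infty$ such that $Rh_n/r_n$ and $Rh_n^{-1}/r_n^*$ converge to arational trees.*

*Proof.* We first assign to each non-arational $T\in\overline{\mathcal O}$ a finite nonempty set $\mathrm{Red}(T)$ of conjugacy classes of proper free factors. Use the first case that applies.

1. If $T$ has nontrivial arc stabilizers, take the smallest free factor containing each.
2. If some proper free factor is not discrete, take the minimal non-discrete free factors.
3. If $T$ is simplicial, take the nonperipheral vertex groups of its one-edge collapses.
4. Otherwise $T$ is dense by (F3). Take the point stabilizers that are proper free factors.

The sets in cases 1, 3 and 4 are finite and nonempty by (F2), (F3), nonsporadicity and Corollary 3.2.

For case 2, let $B$ be a minimal non-discrete free factor. By (F3), $T_B$ is dense. We claim that $T_B\cap gT_B$ has at most one point when $g\notin B$.

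Suppose it contains $x$ and $x'$. The groups $B$ and $gBg^{-1}$ generate their free product. By (F5), take a map $\Gamma\to T_B$ of volume less than $\varepsilon$ from a Grushko tree of $B$. Join preimages of $x$ in $\Gamma$ and in its copy $g\Gamma$ by an edge mapped to $x$. This defines a map of volume less than $2\varepsilon$ from a Grushko tree of $B*gBg^{-1}$. The segment between preimages of $x'$ in $\Gamma$ and $g\Gamma$ crosses the new edge. So $d(x,x')\le2\varepsilon$ by (F4), proving the claim.

If the subtrees of two minimal non-discrete factors $B,B'$ share an arc, the claim and Lemma 2.1 show that $B\cap B'$ is not discrete. Hence $B=B'$. Each $T_B$ contains a direction at a branch point, so (F2) gives finiteness.

The map $\mathrm{Red}$ is equivariant and scale invariant. It is Borel: discreteness, ellipticity and fixing an arc are expressed by countably many inequalities between translation lengths, and the free splittings form countably many open cones.

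We may replace $H$ by a countable irreducible subgroup. Let $\mu$ be a symmetric probability measure on $H$ with full support. Push $\frac1n\sum_{i<n}\mu^{*i}$ forward by $h\mapsto([Rh],[Rh^{-1}])$, and let $\theta$ be a weak limit point on $(\mathbb P\overline{\mathcal O})^2$. Both marginals of $\theta$ are $\mu$-stationary.

If a marginal gave positive mass to non-arational trees, $\mathrm{Red}$ would push it to a nonzero finite stationary measure on a countable set. The atoms of maximal mass would form a finite $H$-invariant set, contradicting irreducibility.

So the support of $\theta$ contains a pair of arational trees, which gives $h_n$. The scaling factors tend to infinity because dense trees have arbitrarily small positive translation lengths. ∎

A *collapse* is an equivariant surjection that maps each arc continuously and monotonically onto an arc or a point. Write $T\sim T'$ if there is a bijective collapse between them. This equivalence relation preserves arationality.

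**Lemma 4.2.** *A collapse $p:\widehat T\to T$ between dense trees, one of which is arational, is bijective.*

*Proof.* Every point stabilizer of $T$ is discrete in $\widehat T$. If $T$ is arational, this follows from Proposition 3.1. If $\widehat T$ is arational, proper free factors remain discrete in $T$, and it follows from Corollary 3.2.

If $p$ collapsed an arc $I$, the elements given by Lemma 2.1 would all fix $p(I)$, a contradiction. ∎

## 5. Duality by unfolding

A ray in a Grushko tree is *simple* if each of its finite subpaths lies on the axis of a simple element. It is *bounded in $T$* if its image under one, hence every, map to $T$ is bounded.

A ray in a free splitting is *wild* if no free factor $B\ne G$ has an orbit containing infinitely many of its edges. A ray of $R$ that is bounded in an arational tree $T$ is wild, because the orbits of each such $B$ in $R$ and in $T$ are equivariantly quasi-isometric.

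**Lemma 5.1.** *A wild ray $\rho$ in a free splitting crosses every orbit of edges. At each vertex $y$:*

*(W1) no component of $W_y(\rho)$, other than the whole graph, has trivial stabilizer;*

*(W2) if every component has peripheral stabilizer, then $G_y$ is peripheral.*

*Proof.* A ray avoiding an orbit of edges stays in a complementary component. A free factor $B\ne G$ acts cocompactly on that component, so the ray is not wild.

If (W1) fails, pull off the component. If (W2) fails, replace $y$ by a Grushko tree of $G_y$, attaching each component equivariantly at a point fixed by its stabilizer. In both cases $\rho$ avoids the new edges. ∎

**Lemma 5.2.** *Let $\rho$ be a simple wild ray in a Grushko tree $\Gamma$ with unit edges. There is a Grushko tree $\Gamma'$ with one more orbit of unit edges, and a fold $\Gamma'\to\Gamma$, such that $\rho$ lifts isometrically to a simple wild ray.*

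*Proof.* There are finitely many orbits of directions at vertices. So some initial segment $s_0$ of $\rho$ already crosses every orbit of edges and satisfies (W1). Let $s\supset s_0$ be an initial segment. It lies on the axis of an element $a$ of a proper free factor $A$.

Write $G=A*P_1*\dots*P_r*\langle t_1\rangle*\dots*\langle t_q\rangle$ with the $P_j$ nontrivial and peripheral. Choose a vertex $o\in\Gamma_A$ fixed by no $P_j$. Form a Grushko tree by attaching to $\Gamma_A/A$, at $o$, an edge for each $P_j$ and a loop for each $t_i$. Map it to $\Gamma$, extending the inclusion of $\Gamma_A$, and subdivide to make the map simplicial.

This map factors into Stallings folds. Every vertex has two directions with distinct images, so the intermediate trees are minimal, hence Grushko. There is at least one fold, because $s$ crosses every orbit of edges of $\Gamma$. Let $\Gamma'\to\Gamma$ be the last one. Then $s$ lifts to the axis of $a$ in $\Gamma'$.

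We show that only finitely many folds arise as $s$ varies. The fold identifies $[m,z_1]$ and $[m,z_2]$ to an edge $e$ ending at $z$. Since both trees are Grushko, $z_1$ and $z_2$ lie in different orbits, and one of them, say $z_2$, has trivial stabilizer. The fold is determined by the oriented edge $e$ and the set $D$ of other edges at $z$ that lift to $z_2$. Up to translation there are finitely many choices of $e$.

The set $D$ is disjoint from its nontrivial $G_z$-translates. Because $s_0$ lifts, $D$ is a union of components of $W_z(s_0)-e$. By (W1), each of these components is adjacent to $e$. As $W_z(s_0)$ is locally finite, there are finitely many choices of $D$.

So one fold works for arbitrarily long $s$. König's lemma gives a simple lift of $\rho$, and a lift of a wild ray is wild. ∎

The next statement is the form of unique duality [GH19] that we need.

**Theorem 5.3.** *If a simple ray $\rho\subset R$ is bounded in two arational trees $T$ and $T'$, then $T\sim T'$.*

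*Proof.* Give $T\times T'$ the sum metric. We construct maps of arbitrarily small volume from Grushko trees to $T\times T'$, and then take a limit.

**Step 1. For each $\varepsilon>0$ there are $q\in T\times T'$ and $L$ such that $d(q,gq)\le\varepsilon$ whenever $\rho$ and $g\rho$ share $L$ edges.**

Treat the two factors separately. By (F5), take $f:\Gamma\to T$ of small volume $\beta$. A quasi-isometry $R\to\Gamma$ takes $\rho$ near a ray $y_0,y_1,\dots$, whose image in $T$ is bounded. Choose $i$ with $d(fy_0,fy_i)$ within $\beta$ of its supremum. By (F4), $d(fy_i,fy_j)\le3\beta$ for all $j\ge i$.

If $\rho$ and $g\rho$ overlap for long enough, the tail $(y_j)_{j\ge i}$ meets its $g$-translate. Then $g$ moves $fy_i$ by at most $6\beta$.

**Step 2. Long edges.**

Iterating Lemma 5.2 gives $R=\Gamma_0\leftarrow\Gamma_1\leftarrow\cdots$, with lifts $\rho_m\subset\Gamma_m$ of $\rho$. Each $\Gamma_m$ has more than $m$ orbits of edges but at most $\kappa$ orbits of natural edges. Along a subsequence, the natural edges divide into *short* ones, of length at most a fixed integer $C$, and *long* ones, whose lengths tend to infinity. Let $S_m$ be the free splitting obtained by collapsing the short ones. We regard the long natural edges as its edges.

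The images of the short edges miss an orbit of edges of $\Gamma_{\kappa C}$. So each vertex group of $S_m$ is elliptic in one of finitely many fixed free splittings. By arationality there is $\delta>0$, independent of $m$, such that

$$\ell_T(g)\ge\delta\quad\text{for every nonperipheral } g \text{ elliptic in } S_m.\tag{1}$$

**Step 3. A map of small volume to the product.**

Take $\varepsilon<\delta/16\kappa$, then $q$ and $L$ as in Step 1, and then $m$ such that long edges have length at least $L$. Shorten $\rho_m$ to start at a natural vertex. It defines a wild ray in $S_m$, with Whitehead graphs $W_y$.

Label each edge $E$ of $S_m$ equivariantly by a point $q(E)=gq$, where $E\subset g\rho_m$. By Step 1, any other choice of $g$ gives a point within $\varepsilon$ of this one. So adjacent vertices of $W_y$ have labels within $2\varepsilon$.

Let $K$ be a component of $W_y$, with stabilizer $G_K$. It has at most $2\kappa$ orbits of vertices under $G_K$. Choose a connected set $K_0$ of representatives, and $E_0\in K_0$. The labels on $K_0$ are within $4\kappa\varepsilon$ of $q(E_0)$. The group $G_K$ is generated by the elements $g$ with $gK_0$ adjacent to $K_0$, and these move $q(E_0)$ by at most $8\kappa\varepsilon$.

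By (1), these generators and their pairwise products are peripheral. They therefore fix a common vertex of $R$, so $G_K$ is peripheral. By (W2), $S_m$ is a Grushko tree.

Define $F:S_m\to T\times T'$ equivariantly on vertices as follows.

- If $G_y=1$, then $W_y$ is connected by (W1). Let $F(y)$ be one of its labels.
- If $G_y\ne1$, let $F(y)$ be the point fixed by $G_y$. By (W1), each $G_K$ has a nontrivial generator. That generator moves every point by twice its distance to $F(y)$, so $q(E_0)$ is within $4\kappa\varepsilon$ of $F(y)$.

In both cases all labels at $y$ are within $8\kappa\varepsilon$ of $F(y)$. Hence both coordinates of $F$ have volume at most $16\kappa^2\varepsilon$.

**Step 4. The limit.**

Take such maps $F_n$ with volumes tending to 0. Fix three pairwise noncommuting simple elements. Let $y_n$ be the centre of their attracting ends in the domain of $F_n$. By (F4), $F_n(y_n)$ converges to the pair $(x,x')$ of corresponding centres in $T$ and $T'$.

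For $g\in G$, the paths $F_n([y_n,gy_n])$ lie in shrinking neighbourhoods of the compact set $[x,gx]\times[x',gx']$. After a diagonal extraction, they converge to connected compact sets. The union of all translates of these sets is connected. It is 0-hyperbolic, because by (F4) the image of $F_n$ satisfies the four-point condition up to an error tending to 0. So it is an $\mathbb R$-tree. Let $\widehat T$ be its minimal subtree.

Since the metric is the sum metric, the projections of $\widehat T$ to $T$ and $T'$ are collapses. Each arc has a nondegenerate projection. So $\widehat T$ has trivial arc stabilizers, and branch points are dense in its arcs. Peripheral subgroups have bounded orbits, so they fix points. Thus $\widehat T$ is a dense tree, and Lemma 4.2 gives $T\sim\widehat T\sim T'$. ∎

## 6. The volume inequality

Let $\mathcal A$ be a conjugation-invariant set of nonperipheral elements. An *$\mathcal A$-ray* is a ray of $R$ each of whose finite subpaths lies on the axis of an element of $\mathcal A$.

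**Lemma 6.1.** *Let $S_n\to T$ and $S'_n\to T'$ be Grushko trees converging to arational trees. Suppose no $\mathcal A$-ray is bounded in both $T$ and $T'$. Then there is $c>0$ such that, for all large $n$,*
$$\ell_{S_n}(a)+\ell_{S'_n}(a)\ge c\,\ell_R(a)\qquad\text{for all }a\in\mathcal A.$$

*Proof.* The ends and infinite-valence vertices of a Grushko tree form a compact space, with topology generated by the sides of edges. It does not depend on the tree, because a map between Grushko trees is a quasi-isometry and is finite-to-one over generic points. A *line* is a pair of distinct points of this space, and it can be drawn in any Grushko tree. The lines containing a given finite edge path form a compact open set.

Call an edge path $s=[y,y']$ in a Grushko tree $\Gamma$ a *witness* if some map $f$ from $\Gamma$ to $T$ or $T'$ satisfies $d(fy,fy')>4\,\mathrm{vol}(f)$.

Let $\Lambda$ be the closure of the set of axes of elements of $\mathcal A$. Every line of $\Lambda$ contains a witness in some $\Gamma$. If the line contains a ray, that ray is unbounded in $T$ or $T'$, and $\Gamma=R$ works. Otherwise it joins two vertices whose stabilizers fix distinct points of $T$, by Proposition 3.1, and we use (F5).

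Fix representatives $e$ of the orbits of edges of $R$. By compactness there are finitely many witnesses $s_j\subset\Gamma_j$ such that every line of $\Lambda$ through a representative contains one of them.

Let $N_j(a)$ count the cosets $\langle a\rangle g$ such that $gs_j$ lies on the axis of $a$. If $ge$ lies on the axis, so does some $gs_j$. Hence $\ell_R(a)\le C\sum_jN_j(a)$, where $C$ is the number of representatives.

Suppose $s_j=[y,y']$ is a witness for $T$ and has $L_j$ edges. By (F1), there are $\delta>0$ and maps $f_n:\Gamma_j\to S_n$ with $d(f_ny,f_ny')\ge4\,\mathrm{vol}(f_n)+\delta$ for large $n$. By (F4), if a segment contains $M$ edge-disjoint translates of $s_j$, the images of its ends are at least $M\delta$ apart.

Each translate shares an edge with at most $L_j^2$ translates. Applying this to long segments of the axis gives $\ell_{S_n}(a)\ge\delta N_j(a)/L_j^2$. Witnesses for $T'$ are treated in the same way. ∎

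**Proposition 6.2.** *Let $S_n\to T$ and $S'_n\to T'$ be Grushko trees converging to inequivalent arational trees. There is $c>0$ such that, for all large $n$,*
$$\mathrm{vol}_{S_n}(A)+\mathrm{vol}_{S'_n}(A)\ge c\,|A|\qquad\text{for every proper free factor }A.$$

*Proof.* **Large factors.** By (F1), choose maps $f_n:R\to S_n$ and $f'_n:R\to S'_n$ with volumes at most some $\beta$. Let $E=[y,y']$ be a natural edge of $R_A$. We claim that

$$d(f_ny,f_ny')\le\mathrm{vol}_{S_n}(A)+2\beta.\tag{2}$$

Let $J$ be the part of $[f_ny,f_ny']$ at distance more than $\beta$ from both ends. By (F4), every preimage in $R_A$ of a point of $J$ is interior to $E$. Extending $E$ to an axis shows that $J\subset(S_n)_A$. The $A$-translates of $E$ have disjoint interiors, so $J$ embeds in $(S_n)_A/A$. This proves (2).

Choose $a\in A$ whose axis crosses a longest natural edge and has at most $2\kappa$ natural edges per period. By Theorem 5.3, Lemma 6.1 applies to the set of all simple elements, with some constant $c_0$. Together with (2), it gives
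$$c_0|A|/\kappa\le\ell_{S_n}(a)+\ell_{S'_n}(a)\le2\kappa\bigl(\mathrm{vol}_{S_n}(A)+\mathrm{vol}_{S'_n}(A)+4\beta\bigr).$$
This proves the proposition for $|A|\ge m:=16\kappa^2\beta/c_0$.

**Small factors.** Let $\mathcal A$ consist of the nonperipheral elements of proper free factors with $|A|\le m$. Let $\rho$ be an $\mathcal A$-ray. Its first $n$ edges lie in at most $m$ orbits of some such factor $A_n$. After a diagonal extraction, these partitions converge to a partition of all edges of $\rho$ into at most $m$ classes.

One class $\{g_1e,g_2e,\dots\}$, containing $e$, is infinite. Every finite set of the $g_i$ lies in some $A_n$. Since chains of free factors have bounded length, all the $g_i$ lie in one proper free factor. So $\rho$ is not wild, and is therefore unbounded in $T$.

Apply Lemma 6.1 with both sequences equal to $S_n$. It bounds $\ell_{S_n}$ below on $\mathcal A$, uniformly for large $n$. Every $A$ contains a nonperipheral $a$ with $\ell_{S_n}(a)\le2\,\mathrm{vol}_{S_n}(A)$. So $\mathrm{vol}_{S_n}(A)$ is uniformly bounded below when $|A|\le m$. ∎

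## 7. Groups preserving an equivalence class

**Proposition 7.1.** *If $H$ is as in Theorem A and preserves the equivalence class of an arational tree $T$, then (b) holds.*

*Proof.* **Step 1. A finite-index subgroup fixes an arational tree up to scale.**

A *length measure* on $T$ is a $G$-invariant family of finite non-atomic measures on its arcs, compatible with restriction. A nonzero length measure $m$ defines a pseudometric. The quotient tree $T_m$ is minimal and has trivial arc stabilizers.

Let $m_0$ be Lebesgue measure. Then $T_{m+m_0}\sim T$, and $T_{m+m_0}\to T_m$ is a Lipschitz collapse. So $T_m$ is dense, and $T_m\sim T$ by Lemma 4.2. Thus the class of $T$ consists exactly of the trees $T_m$.

The map $m\mapsto\ell_{T_m}$ is linear. It is injective, because an arc joining two branch points is the bridge between the axes of some $g,g'$, and so has measure $\frac12(\ell(gg')-\ell(g)-\ell(g'))$.

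If $r$ of these length functions are linearly independent, a generic positive combination takes $r$ rationally independent values. So $r$ is bounded, by (F2). The cone of length measures is thus finite-dimensional, and is spanned by finitely many ergodic rays. The group $H$ permutes them.

Replace $T$ by a tree on one of these rays. Let $H^0$ consist of the elements of $H$ that fix $T$ up to scale and preserve every orbit of directions at branch points. By (F2) it has finite index. Define $\lambda:H^0\to\mathbb R_{>0}$ by $\ell_T\circ h=\lambda(h)\ell_T$.

Each automorphism $\alpha$ representing $h\in H^0$ acts on $T$ as a homothety of ratio $\lambda(h)$, with $\alpha(gx)=\alpha(g)\alpha(x)$. For a direction $\eta$ at a branch point, a unique representative $h_\eta$ fixes $\eta$. The map $h\mapsto h_\eta$ is a homomorphism.

**Step 2. If $\lambda(h)\ne1$, then $h$ is fully irreducible.**

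Otherwise the positive translation lengths of some proper free factor would be invariant under a nonzero power of $\lambda(h)$. This contradicts arationality.

**Step 3. The image of $\lambda$ is cyclic.**

Suppose $\lambda(\varphi),\lambda(\psi)<1$ are multiplicatively independent. A short arc $I$ in the direction $\eta$ is mapped into itself by both $\varphi_\eta$ and $\psi_\eta$. Parametrize it by the distance $t$ from its origin. Let $y$ be an interior branch point of $I$, with forward direction $\eta'$. Choose an arc $I'\subset I$ starting at $y$ that is mapped into itself by $\varphi_{\eta'}$ and $\psi_{\eta'}$.

Take $h=\psi^{-b}\varphi^a$, with $a,b>0$, such that $\mu=\lambda(h)<1$ is close to 1. Then $h_\eta(t)=\mu t$ on $I$, and $h_{\eta'}(t)=y+\mu(t-y)$ on $I'$. These two representatives differ by an element of $G$, which translates the arc $\mu I'$ by $(1-\mu)y$.

Letting $\mu\to1$ gives elements translating a fixed arc by arbitrarily small positive amounts. Once these amounts are small, the elements commute, because their commutators fix arcs. But the centralizer of a nonperipheral element is cyclic, a contradiction.

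So $\lambda(H^0)$ has rank at most one. It preserves the finite-dimensional $\mathbb Q$-span of the translation lengths, so it lies in a number field. The multiplicative group of a number field is free abelian modulo torsion. Hence $\lambda(H^0)$ is cyclic.

**Step 4. A subgroup $K\le\ker\lambda$ is not irreducible if $K$ is finitely generated or $G$ is toral relatively hyperbolic.**

If $K$ is finitely generated, the isometries in its lift $K_\eta$ fix a common arc $I$ pointwise. Let $\alpha\in K_\eta$, and let $gI\cap I$ be nondegenerate. Then $\alpha(g)x=\alpha(gx)=gx$ for all $x\in I\cap g^{-1}I$, so $\alpha(g)=g$. By Lemma 2.1, the fixed subgroup $\mathrm{Fix}(K_\eta)\le G$ is not discrete in $T$. It is therefore neither peripheral nor cyclic.

If $G$ is toral relatively hyperbolic, the same holds for every $K$. Indeed, by (F6), $\mathrm{Fix}(K_\eta)$ is the fixed subgroup of a finitely generated subgroup of $K_\eta$.

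Suppose $K$ were irreducible. Proposition 4.1 would give an arational tree $\lim Rh_n/r_n$ with $h_n\in K$. Every element of $\mathrm{Fix}(K_\eta)$ is elliptic in that tree, so this subgroup fixes a point. This contradicts Proposition 3.1.

**Conclusion.** Since $H^0$ is irreducible, Step 4 shows that $\lambda$ is nontrivial. By Steps 2 and 3, $H^0=\ker\lambda\rtimes\langle\Phi\rangle$ with $\Phi$ fully irreducible. Step 4, applied to cyclic groups, shows that $\ker\lambda$ contains no fully irreducible element. ∎

## 8. Proof of Theorem A

Take arational trees $T=\lim Rh_n/r_n$ and $T^*=\lim Rh_n^{-1}/r^*_n$ from Proposition 4.1. If the equivalence class of either has a finite $H$-orbit, Proposition 7.1 applied to its stabilizer gives (b).

Otherwise choose $g_1,\dots,g_4\in H$ such that $Tg_1$, $T^*g_2$, $Tg_3$ and $T^*g_4$ are pairwise inequivalent. Put
$$\varphi=g_2^{-1}h_ng_1,\qquad\psi=g_4^{-1}h_ng_3.$$
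A fixed automorphism changes volumes by a bounded factor. So there is a constant $C$, independent of $n$ and $A$, with
$$C|\varphi A|\ge r_n\,\mathrm{vol}_{Rh_ng_1/r_n}(A),\qquad C|\varphi^{-1}A|\ge r_n^*\,\mathrm{vol}_{Rh_n^{-1}g_2/r_n^*}(A),$$
and likewise for $\psi^{\pm1}$. Apply Proposition 6.2 to the six pairs of limit trees, and fix $n$ large. For any two distinct letters $s,t\in\{\varphi^{\pm1},\psi^{\pm1}\}$ and any proper free factor $A$, we get

$$|sA|+|tA|>2|A|.\tag{3}$$

Suppose a nonempty cyclically reduced word $s_r\cdots s_1$ in these letters fixes the conjugacy class of a proper free factor $A_0$. Set $A_i=s_iA_{i-1}$, with indices modulo $r$, and choose $i$ maximizing $|A_i|$. Then (3) fails for $A_i$ and the distinct letters $s_{i+1}$ and $s_i^{-1}$.

Thus no nontrivial reduced word fixes the conjugacy class of a proper free factor. So $\langle\varphi,\psi\rangle$ is free of rank two, and all its nontrivial elements are fully irreducible. This is (a). ∎

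## 9. Two complements

### Finite fix type

In [GH22, Theorem 7.1], the hypothesis of Theorem A is weakened to *finite fix type*. We needed that hypothesis only to rule out $H^0=\ker\lambda$ in §7. Write $K=H^0$ in that case. Finite fix type provides a finitely generated $K'\le K$ such that $K'_\eta$ and $K_\eta$ have the same fixed subgroup in $G_v$, for every direction $\eta$ at a branch point $v$.

Within a $G_v$-orbit of directions at $v$, those fixed by $K'_\eta$ form either the empty set or one orbit of that fixed subgroup. The same is true for every group between $K'_\eta$ and $K_\eta$. By (F2), after adding finitely many generators to $K'$, the groups $K'_\eta$ and $K_\eta$ fix the same directions at $v$, for all $\eta$.

Let $I$ be an arc in the direction $\eta$ fixed by $K'_\eta$. If an element of $K_\eta$ fixes a proper initial subarc of $I$, it fixes the backward direction at its endpoint. It then fixes the forward direction too. So $K_\eta$ fixes $I$, and Step 4 of §7 applies unchanged.

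### Atoroidal elements

An outer automorphism is *atoroidal* if it has no periodic nonperipheral conjugacy class.

**Theorem B** ([GH22, Theorem 2]). *In Theorem A, suppose also that no nonperipheral conjugacy class has a finite $H$-orbit. Then the fully irreducible elements in (a) and (b) can be taken atoroidal, and $H^1$ contains no atoroidal element.*

*Proof.* In Proposition 4.1, also assign to each arational tree with nonperipheral point stabilizers the conjugacy classes of their generators. The same argument then gives $T$ and $T^*$ with no nonperipheral elliptic element.

The invariant tree of §7 has none either, by (F2). So $\Phi$ is atoroidal. Each element of $H^1$ fixes a nonperipheral class, by Step 4 of §7. This settles (b).

For (a), let $\mathcal Q$ be the set of nonperipheral elements that cross each orbit of edges at most twice per period in some Grushko tree. Suppose a fully irreducible $w$ has a periodic nonperipheral class. That class is elliptic in the tree given by Proposition 4.1 for $\langle w\rangle$. In Step 5 of §3, the ends of the cusp then lie in one orbit. So by Step 4 of §3, the cyclic point stabilizer contains an element of $\mathcal Q$, whose class is also $w$-periodic.

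It therefore suffices to check the hypothesis of Lemma 6.1 for $\mathcal Q$. The ping-pong of §8 then applies to $\ell_R$ on $\mathcal Q$ as well.

Let $c\in\mathcal Q$ be non-simple. Collapse its Grushko tree so that all vertex groups are nontrivial, or to a rose if $k=0$. A period of $c$ has at most $2\kappa$ edges. Assign equivariantly to each vertex the fixed point in $R$ of its stabilizer or, if $k=0$, the attracting end of the corresponding conjugate of a fixed basis element.

Here $k+N\ge3$, because the commutator class of $F_2$ has a finite orbit. So adjacent vertices give points that are equal or joined inside $R_B$ for some proper free factor $B$. These paths cover the axis of $c$ in $R$. Hence at most $4\kappa$ points per period cut that axis into pieces lying on axes of simple elements.

Now consider a $\mathcal Q$-ray, with initial segments on the axes of $c_n\in\mathcal Q$. If $\ell_R(c_n)$ is unbounded, a diagonal argument shows that the ray has a simple tail, and Theorem 5.3 applies. Otherwise the ray lies on a single axis, and is unbounded in all four limit trees. ∎
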